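\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\m}{\mathbf m}
\newcommand{\s}{\mathbf s}
\newcommand{\bj}{\mathbf j}
\newcommand{\bsigma}{\boldsymbol\sigma}
\newcommand{\A}{\mathsf A}
\newcommand{\dd}{\mathsf d}
\newcommand{\D}{\mathcal D}
\def\<{\langle}
\def\>{\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

\title[A min-max proof of Eyring-Kramers formulas]{A min-max proof of the Eyring-Kramers formulas for the Zig-Zag process on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

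\begin{abstract}
We give a short and self-contained proof of the Eyring-Kramers type formulas of Le Peutrec, Michel and Nectoux for the small eigenvalues of the generator of the Zig-Zag process with refreshment on the one-dimensional torus. The tools are the min-max principle, the Cauchy-Schwarz inequality and Laplace's method. Each eigenvalue is expressed by two explicit integrals, up to an exponentially small relative error. This yields the complete asymptotic expansion and corrects its leading coefficient by a factor $2$. Vanishing refreshment rates are covered as well.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Purpose and motivation}
The Zig-Zag process \cite{BFR} is a piecewise deterministic Markov process designed to sample a Gibbs measure $e^{-2U/h}dx$. In dimension one it coincides with the Bouncy Particle Sampler. Its generator $\mathsf L_h$ is not self-adjoint; see \cite{BV} for a study of the spectrum at fixed $h$. When the temperature $h$ is small, the process is metastable. Monmarch\'e \cite{Mo} computed the mean escape time from a well on the line, and Guillin and Nectoux \cite{GN} showed that $\mathsf L_h$ has one exponentially small eigenvalue for each local minimum of $U$. On the one-dimensional torus, Le Peutrec, Michel and Nectoux \cite[Theorem 3]{LMN} then found complete asymptotic expansions of these eigenvalues, analogous to the Eyring-Kramers law for reversible diffusions \cite{BGK,HKN}.

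\medskip
\noindent
Their proof, the only one we know of, first rewrites the eigenvalue equation as a quadratic pencil built on the Witten Laplacian. The pencil is then analysed in the complex plane by a Grushin problem and contour integrals. Four substantial results are imported on the way: the counting theorem of \cite{GN}, the Eyring-Kramers law for the Witten Laplacian, the quasimodes of \cite{BLM}, and the theory of graded matrices of \cite{LM}.

Our purpose is to prove the theorem without any of these. We keep the pencil of \cite{LMN}, which we rederive in a few lines, and continue in two steps. In Section~\ref{sec:red}, we show that the small eigenvalues are real and are very close to the min-max values of a single Rayleigh quotient. In Section~\ref{sec:wells}, we bound these values from below by the Cauchy-Schwarz inequality on arcs, and from above by explicit test functions. The two bounds agree up to an exponentially small relative error.

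\medskip
\noindent
Each ingredient has precedents. The use of the velocity flip to obtain real eigenvalues is the $\mathcal{PT}$-symmetry argument of \cite{HHS}, see also \cite{GN}. Variational principles for damped quadratic pencils go back to Duffin \cite{Du}; see \cite{JLT} for an operator version. Estimates along paths appear in \cite{HKS}, products of a mass and a resistance in \cite{Mu}, and equilibrium potentials in \cite{BGK}. The splitting of a function into its oscillations inside the wells and its differences between wells was used for the spectral gap of diffusions in \cite{MS}. No result from these works is needed below.

\subsection{Setting}
Let $\T=\R/\mathbb Z$, let $U:\T\to\R$ be a smooth Morse function, and let $\alpha:\T\to[0,+\infty)$ be smooth. We equip $\mathsf E=\T\times\{\pm1\}$ with the product of the uniform probability measures and study, on $L^2(\mathsf E)$, the operator
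\begin{equation}\label{eq:P}
\mathsf P_h=-v\,(h\partial_x+U')+2(vU')_+(\mathsf I-\mathsf B)+\alpha(\mathsf I-\pi_v).
\end{equation}
Here $\mathsf Bu(x,v)=u(x,-v)$, $\pi_v=\frac12(\mathsf I+\mathsf B)$, and the domain consists of the functions $u$ with $u(\cdot,\pm1)\in H^1(\T)$. The generator of the process with refreshment rate $\alpha$ is $\mathsf L_h=-h^{-1}e^{U/h}\mathsf P_he^{-U/h}$. Since $\mathsf P_h$ is a bounded perturbation of the skew-adjoint operator $-hv\partial_x$, which has compact resolvent, its spectrum consists of eigenvalues of finite algebraic multiplicity. Set
$$V=-U,\qquad W=\alpha+2|V'|.$$
The first assumption of \cite{LMN} is that $\alpha$ is positive at the critical points of $V$, that is,
\begin{equation}\label{H1}
w:=\min_\T W>0.
\end{equation}

The second one involves a labelling of the minima of $V$, adapted in \cite{LMN} from \cite{HHS}. Suppose that $V$ has $n_0\ge2$ local minima, hence $n_0$ local maxima, and a unique global maximum $\s_{max}$. Let $\underline{\mathsf U}^{(1)}$ be the set of the other local maxima, let $\sigma_2>\sigma_3>\cdots$ be the values of $V$ on this set, and put $\sigma_1=+\infty$. For $i=1,2,\dots$ in turn, consider the components $\mathsf C$ of $\{V<\sigma_i\}$ which contain no point selected at an earlier step. In each of them select a global minimum $\m$ of $V|_{\mathsf C}$, and set
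$$\mathsf C(\m)=\mathsf C,\qquad \bsigma(\m)=\sigma_i,\qquad S(\m)=\sigma_i-V(\m),\qquad \bj(\m)=\partial\mathsf C\cap\underline{\mathsf U}^{(1)}.$$
Every local minimum is selected, at the latest when $\sigma_i$ is the height of the lower of its two adjacent maxima. Moreover $\bj(\m)\ne\emptyset$ when $i\ge2$. Otherwise $V$ would keep increasing beyond both ends of $\mathsf C$ until it reached $\s_{max}$ or the level $\sigma_{i-1}$. Then $\mathsf C$ would contain all the minima of a component of $\{V<\sigma_{i-1}\}$, and one of these was selected earlier. The second assumption reads
\begin{equation}\label{H2}
\begin{aligned}
&\star\ V\text{ has a unique global maximum;}\\
&\star\ \text{each minimum }\m\text{ is the only global minimum of }V|_{\mathsf C(\m)};\\
&\star\ \text{the sets }\bj(\m)\text{ are pairwise disjoint;}\\
&\star\ S\text{ is injective.}
\end{aligned}
\end{equation}
We number the minima so that $+\infty=S(\m_1)>S(\m_2)>\dots>S(\m_{n_0})$. The $n_0-1$ sets $\bj(\m_2),\dots,\bj(\m_{n_0})$ are disjoint and nonempty, and $\underline{\mathsf U}^{(1)}$ has $n_0-1$ elements. Each of them is thus a singleton:
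$$\bj(\m_j)=\{\s_j\},\qquad S(\m_j)=V(\s_j)-V(\m_j)\qquad(2\le j\le n_0).$$

Finally, for a critical point $x$ of $V$, let $\A(x)$ be the closed arc around $x$ bounded by the two adjacent critical points. Up to end points, the arcs $\A(\m)$ around the minima form a partition of $\T$, and so do the arcs $\A(\s)$ around the maxima.

\subsection{Main result}
The following statement contains \cite[Theorem 3]{LMN}, with the correction explained in Remark~\ref{rem:2}. The double well result \cite[Theorem 2]{LMN} is the case $n_0=2$.

\begin{theorem}\label{th:main}
Assume \eqref{H1} and \eqref{H2}, and let $\epsilon_0>0$ be arbitrary. There exist $c,h_0>0$ such that, for $h\in(0,h_0]$, the spectrum of $\mathsf P_h$ in $\{\Re z\le\epsilon_0h^2\}$ consists of $n_0$ real and algebraically simple eigenvalues $0=\lambda_{1,h}<\dots<\lambda_{n_0,h}$, and, for $2\le j\le n_0$,
\begin{equation}\label{eq:main}
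\lambda_{j,h}=\frac{h^2\,\big(1+O(e^{-c/h})\big)}{\displaystyle\int_{\A(\m_j)}We^{-2V/h}\,dx\ \int_{\A(\s_j)}e^{2V/h}\,dx}.
\end{equation}
In particular,
\begin{equation}\label{eq:EK}
\lambda_{j,h}=\zeta_h(\m_j)\,h\,e^{-\frac2hS(\m_j)},\qquad \zeta_h(\m_j)\sim\sum_{k\ge0}h^{\frac k2}\zeta_k(\m_j),
\end{equation}
where $\sim$ denotes an asymptotic expansion to all orders as $h\to0$, and
\begin{equation}\label{eq:zeta}
\zeta_0(\m_j)=\frac1\pi\,\frac{\sqrt{|V''(\m_j)V''(\s_j)|}}{\alpha(\m_j)}.
\end{equation}
\end{theorem}

\begin{remark}\label{rem:2}
In \cite{LMN}, the coefficient \eqref{eq:zeta} is written as a sum over $\bj(\m_j)$, which has one term as we saw, and with $\frac1{2\pi}$ in place of $\frac1\pi$. That constant is incorrect. It is inherited from \cite[Theorem 5]{LMN}, where the Eyring-Kramers law for $-h^2\partial_x^2+V'^2-hV''$ is quoted with $\frac1{2\pi}$, whereas the constant for this normalization is $\frac1\pi$ (see \cite[Section 1.1]{Mi}). An independent check is given after Theorem~\ref{th:alpha}.
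\end{remark}

\subsection{Extension to vanishing refreshment rates}
The same method gives \cite[Theorem 4]{LMN}, now with algebraic multiplicities and for an arbitrary $\alpha\ge0$.

\begin{theorem}\label{th:alpha}
Assume \eqref{H2} only. Then the conclusions of Theorem~\ref{th:main} up to and including \eqref{eq:main} hold with the half-plane replaced by the disc $\{|z|\le\epsilon_0h^2\}$. If $\alpha(\m_j)>0$, then \eqref{eq:EK} and \eqref{eq:zeta} hold. If $\alpha(\m_j)=0$, then
$$\lambda_{j,h}=\zeta_h(\m_j)\sqrt h\,e^{-\frac2hS(\m_j)},\qquad \zeta_h(\m_j)\sim\sum_{k\ge0}h^{\frac k2}\zeta_k(\m_j),\qquad \zeta_0(\m_j)=\frac12\sqrt{\frac{|V''(\s_j)|}{\pi}}.$$
\end{theorem}

\noindent
Here too the coefficient is twice the one printed in \cite{LMN}. For $\alpha=0$, Monmarch\'e \cite[Theorem 1.1]{Mo}, with temperature $\varepsilon=h/2$, finds the mean escape time $\sqrt{4\pi h/U''(\s)}\,e^{2S/h}(1+o(1))$ from a well of $U$ with bottom $\s$ and depth $S$. For a double well, this is indeed the inverse of the eigenvalue $\lambda_{2,h}/h$ of $-\mathsf L_h$ given by Theorem~\ref{th:alpha}.

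\section{Reduction to a self-adjoint problem}\label{sec:red}
\noindent
In this section $h>0$ is fixed and only \eqref{H1} is assumed. The symbols $\<\cdot,\cdot\>$ and $\|\cdot\|$ refer to the unweighted $L^2$ spaces.

\subsection{Even and odd parts}
Put $\dd=h\partial_x+V'$, so that $\dd^*=-h\partial_x+V'$. Write $u\in L^2(\mathsf E)$ as $u=a(x)+v\,b(x)$; then $\|u\|^2=\|a\|^2+\|b\|^2$. Since $(\mathsf I-\mathsf B)u=2vb$, $(\mathsf I-\pi_v)u=vb$ and $2(vU')_+=|U'|+vU'$, formula \eqref{eq:P} becomes
\begin{equation}\label{eq:Pab}
\mathsf P_h(a+vb)=-\dd b+v\,(\dd^*a+Wb).
\end{equation}
Two facts can be read off. First, $\Re\<\mathsf P_hu,u\>=\<Wb,b\>$. Second, $\mathsf P_h$ is symmetric for the Hermitian form
$$[u,\tilde u]:=\<\mathsf Bu,\tilde u\>=\<a,\tilde a\>-\<b,\tilde b\>.$$
Following \cite{LMN}, we introduce the pencil
$$\mathsf T(\lambda)=\dd^*\dd-\lambda W+\lambda^2,\qquad\text{with domain }H^2(\T).$$

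\begin{lemma}\label{lem:real}
For all $\lambda\in\C$, $\dim\Ker(\mathsf P_h-\lambda)=\dim\Ker\mathsf T(\lambda)$. The eigenvalues of $\mathsf P_h$ in $\{\Re z<w/2\}$ are real and nonnegative, and they have no Jordan block.
\end{lemma}

\begin{proof}
The equation $\mathsf P_hu=\lambda u$ means $-\dd b=\lambda a$ and $\dd^*a+Wb=\lambda b$. It implies
\begin{equation}\label{eq:energy}
\<Wb,b\>=\Re\lambda\,\big(\|a\|^2+\|b\|^2\big).
\end{equation}
For $\lambda\ne0$, it is equivalent to $b\in\Ker\mathsf T(\lambda)$ and $a=-\dd b/\lambda$. For $\lambda=0$, \eqref{eq:energy} forces $b=0$, so that $\Ker\mathsf P_h=\Ker\dd^*=\C e^{V/h}$, while $\Ker\mathsf T(0)=\Ker\dd=\C e^{-V/h}$. This proves the first claim.

Let $u$ be an eigenvector with $\Re\lambda<w/2$. By \eqref{eq:energy}, $\Re\lambda\ge0$. Moreover $\|b\|<\|a\|$, since otherwise $b\neq0$ and $w\|b\|^2\le2\Re\lambda\,\|b\|^2$. Hence $[u,u]>0$. As $\lambda[u,u]=[\mathsf P_hu,u]$ is real, so is $\lambda$. Lastly, $u$ cannot be of the form $(\mathsf P_h-\lambda)\tilde u$, for this would give $[u,u]=[\tilde u,(\mathsf P_h-\lambda)u]=0$.
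\end{proof}

\subsection{Comparison with a Rayleigh quotient}
For $j\ge1$, define
\begin{equation}\label{eq:nu}
\nu_j=\inf_{\substack{F\subset H^1(\T)\\ \dim F=j}}\ \max_{b\in F\setminus\{0\}}\ \frac{\|\dd b\|^2}{\<Wb,b\>}.
\end{equation}

\begin{proposition}\label{prop:comp}
The operator $\mathsf P_h$ has finitely many eigenvalues $\lambda_1\le\dots\le\lambda_\ell$ in $\{\Re z<w/2\}$, counted with algebraic multiplicity. They satisfy
$$\lambda_j\Big(1-\frac{\lambda_j}w\Big)\le\nu_j\le\lambda_j\quad(1\le j\le\ell),\qquad\text{and}\qquad\nu_{\ell+1}\ge\frac w4.$$
\end{proposition}

\begin{proof}
For real $t$, the operator $\mathsf T(t)$ is self-adjoint and bounded below, with compact resolvent and form domain $H^1(\T)$. Let $\theta_1(t)\le\theta_2(t)\le\cdots$ be its eigenvalues. For $0\le t<t'\le w/2$, the difference $\mathsf T(t)-\mathsf T(t')=(t'-t)(W-t-t')$ is a positive continuous function. By the min-max principle, each $\theta_j$ is therefore continuous and strictly decreasing on $[0,w/2]$. Also $\theta_j(0)\ge0$.

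Let $\ell$ be the number of indices $j$ with $\theta_j(w/2)<0$. Then $\theta_j$ has exactly one zero $\lambda_j$ in $[0,w/2)$ if $j\le\ell$, and none if $j>\ell$. By Lemma~\ref{lem:real}, $\lambda_1\le\dots\le\lambda_\ell$ is the list of eigenvalues in the statement.

For $t\in[0,w/2]$, we have $\dd^*\dd-tW\le\mathsf T(t)\le\dd^*\dd-t(1-t/w)W$. The min-max principle gives
$$\theta_j(t)\le0\ \Longrightarrow\ \nu_j\le t,\qquad\qquad\theta_j(t)\ge0\ \Longrightarrow\ \nu_j\ge t(1-t/w).$$
Take $t=\lambda_j$ for $j\le\ell$, and $t=w/2$ for $j=\ell+1$.
\end{proof}

\section{The multiple well case}\label{sec:wells}
\noindent
We now assume \eqref{H2} and estimate the numbers $\nu_j$. Assumption \eqref{H1} is not used before Section~\ref{sec:end}. We write $\delta_h$ for any quantity which is $O(e^{-c/h})$ for some $c>0$, with constants depending only on $V$ and $\alpha$.

\subsection{Masses and resistances}
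After the substitution $b=fe^{-V/h}$, the quotient in \eqref{eq:nu} is $\D(f)^2/\|f\|_W^2$, where the seminorm $\D$ and the norm $\|\cdot\|_W$ are given by
$$\D(f)^2=h^2\int_\T|f'|^2e^{-2V/h}dx,\qquad\|f\|_W^2=\int_\T|f|^2\,We^{-2V/h}dx.$$
Define the mass of a well and the resistance of an arc $\gamma$ by
$$M_k=\int_{\A(\m_k)}We^{-2V/h}dx,\qquad R(\gamma)=h^{-2}\int_\gamma e^{2V/h}dx.$$
Set $\kappa_1=0$ and, for $k\ge2$, $R_k=R(\A(\s_k))$ and $\kappa_k=(M_kR_k)^{-1}$. In this notation, \eqref{eq:main} says that $\lambda_{j,h}=(1+\delta_h)\kappa_j$.

The term $2|V'|$ in $W$ is integrated exactly on each side of $\m_k$, and Laplace's method applies to the other integrals. This gives
\begin{equation}\label{eq:laplace}
M_k=h^{\frac12}e^{-2V(\m_k)/h}\big(q_{k,h}+2h^{\frac12}+\delta_h\big),\qquad R(\A(\s))=h^{-\frac32}e^{2V(\s)/h}\,r_{\s,h},
\end{equation}
for every $k$ and every local maximum $\s$. Here $q_{k,h}$ and $r_{\s,h}$ have expansions to all orders in powers of $h$, with constant terms $\alpha(\m_k)\sqrt{\pi/V''(\m_k)}$ and $\sqrt{\pi/|V''(\s)|}$ respectively. Hence
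\begin{equation}\label{eq:kappa}
\kappa_k=\frac{h\,e^{-2S(\m_k)/h}}{r_{\s_k,h}\,\big(q_{k,h}+2h^{\frac12}+\delta_h\big)}\qquad(k\ge2).
\end{equation}
In particular,
\begin{equation}\label{eq:scales}
M_k=\delta_hM_l\ \text{ if }V(\m_k)>V(\m_l),\qquad\kappa_k=\delta_h\kappa_l\ \text{ if }k<l,\qquad\kappa_{n_0}=\delta_h.
\end{equation}

The first lemma joins each non-global minimum to a lower one.

\begin{lemma}\label{lem:arc}
For each $k\ge2$, there is an arc $\gamma_k$ from $\m_k$ to a minimum $\m_{p(k)}$ such that $V(\m_{p(k)})<V(\m_k)$ and $R(\gamma_k)=(1+\delta_h)R_k$.
\end{lemma}

\begin{proof}
Let $\mathsf C'$ be the component of $\{V<\bsigma(\m_k)\}$ adjacent to $\s_k$ on the side opposite to $\mathsf C(\m_k)$. It differs from $\mathsf C(\m_k)$, since otherwise $\T=\mathsf C'\cup\{\s_k\}$ and $\s_k=\s_{max}$. By construction of the labelling, $\mathsf C'$ contains a minimum $\m_p$ with $\bsigma(\m_p)\ge\bsigma(\m_k)$. Equality would give $\mathsf C(\m_p)=\mathsf C'$ and $\s_k\in\bj(\m_p)\cap\bj(\m_k)$, contrary to \eqref{H2}. So $\mathsf C(\m_p)$ contains the whole arc $\mathsf C'\cup\{\s_k\}\cup\mathsf C(\m_k)$, and $V(\m_p)<V(\m_k)$ by \eqref{H2}. Let $\gamma_k$ be the part of this arc between $\m_k$ and $\m_p$. It contains $\A(\s_k)$, and $V|_{\gamma_k}$ is maximal only at $\s_k$. Thus $R(\gamma_k)=(1+\delta_h)R_k$.
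\end{proof}

For $f\in H^1(\T)$ and an arc $\gamma$ with end points $x,y$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:CS}
|f(x)-f(y)|\le R(\gamma)^{\frac12}\,\D(f).
\end{equation}
The second lemma uses this to compare $f$ with the step function $f^\flat=\sum_kf(\m_k)\mathbf 1_{\A(\m_k)}$, whose norm is given by $\|f^\flat\|_W^2=\sum_kM_k|f(\m_k)|^2$.

\begin{lemma}\label{lem:step}
There is $\eta_h\to0$ such that $\|f-f^\flat\|_W\le\eta_h\,h^{-1}\D(f)$ for all $f\in H^1(\T)$.
\end{lemma}

\begin{proof}
For $x\in\A(\m_k)$, apply \eqref{eq:CS} to the arc $[\m_k,x]\subset\A(\m_k)$, square, and integrate against $We^{-2V/h}dx$. This gives the inequality with
$$\eta_h^2=\sum_k\int_{\A(\m_k)}W(x)\int_{[\m_k,x]}e^{2(V(y)-V(x))/h}\,dy\,dx.$$
Since $V$ increases strictly from $\m_k$ to $x$, dominated convergence shows that $\eta_h\to0$.
\end{proof}

\subsection{Asymptotics of the min-max values}

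\begin{proposition}\label{prop:nu}
As $h\to0$, one has $\nu_j=(1+\delta_h)\kappa_j$ for $1\le j\le n_0$, and $h^{-2}\nu_{n_0+1}\to+\infty$.
\end{proposition}

\begin{proof}
Constant functions show that $\nu_1=0$.

\smallskip\noindent
\emph{Lower bounds.} Let $2\le j\le n_0+1$. Every $j$-dimensional subspace of $H^1(\T)$ contains some $f\ne0$ vanishing at $\m_1,\dots,\m_{j-1}$. If $j=n_0+1$, then $f^\flat=0$, and Lemma~\ref{lem:step} yields $\nu_{n_0+1}\ge h^2/\eta_h^2$. If $j\le n_0$, we apply \eqref{eq:CS} to the arcs of Lemma~\ref{lem:arc} and use \eqref{eq:scales}:
\begin{align*}
\|f^\flat\|_W\le\sum_{k\ge j}M_k^{\frac12}|f(\m_k)|
&\le\sum_{k\ge j}\Big(M_k^{\frac12}|f(\m_{p(k)})|+\big(M_kR(\gamma_k)\big)^{\frac12}\D(f)\Big)\\
&\le\delta_h\|f^\flat\|_W+(1+\delta_h)\,\kappa_j^{-\frac12}\D(f).
\end{align*}
Absorb the first term on the left, and add the bound of Lemma~\ref{lem:step}, noting that $h^{-1}=\delta_h\kappa_j^{-1/2}$. We get $\|f\|_W\le(1+\delta_h)\kappa_j^{-1/2}\D(f)$, and so $\nu_j\ge(1-\delta_h)\kappa_j$.

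\smallskip\noindent
\emph{Upper bounds.} For $1\le k\le n_0$, let $f_k\in H^1(\T)$ be equal to $M_k^{-1/2}$ at the minima lying in $\mathsf C(\m_k)$ and to $0$ at the other minima, with $e^{-2V/h}f_k'$ constant on each arc $\A(\s)$ between consecutive minima. Then $f_1$ is constant. For $k\ge2$,
$$\D(f_k)^2=\frac1{M_k}\sum_\s\frac1{R(\A(\s))},$$
where $\s$ runs over the maxima such that exactly one end of $\A(\s)$ lies in $\mathsf C(\m_k)$. Such an arc contains a point of $\partial\mathsf C(\m_k)$, at which $V=V(\s_k)$. If this point is $\s$, then $\s\in\bj(\m_k)=\{\s_k\}$. If not, then $V(\s)>V(\s_k)$. By \eqref{eq:laplace}, it follows that
$$\D(f_k)^2\le(1+\delta_h)\kappa_k\qquad(1\le k\le n_0).$$

The functions $e_k=M_k^{-1/2}\mathbf 1_{\A(\m_k)}$ are orthonormal for $\|\cdot\|_W$. All the minima in $\mathsf C(\m_k)$ other than $\m_k$ are higher than $\m_k$, so $\|f_k^\flat-e_k\|_W=\delta_h$ by \eqref{eq:scales}. Lemma~\ref{lem:step} then gives $\|f_k-e_k\|_W=\delta_h$. Consequently, for $f=\sum_{k\le j}z_kf_k$ with $\sum_{k\le j}|z_k|^2=1$,
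$$\|f\|_W\ge1-\delta_h,\qquad\D(f)\le\sum_{k\le j}\D(f_k)\le(1+\delta_h)\kappa_j^{\frac12}.$$
Thus $f_1,\dots,f_j$ span a space of dimension $j$, and $\nu_j\le(1+\delta_h)\kappa_j$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}\label{sec:end}
We combine Propositions~\ref{prop:comp} and~\ref{prop:nu}. For small $h$, we have $\nu_{n_0}=\delta_h<w/4$, so $\ell\ge n_0$. For $j\le n_0$, the bound $\lambda_j<w/2$ gives first $\lambda_j\le2\nu_j=\delta_h$, and then
$$\lambda_j=(1+\delta_h)\nu_j=(1+\delta_h)\kappa_j.$$
These $n_0$ numbers are distinct by \eqref{eq:scales}, and $\lambda_1=0$. The rest of the spectrum, counted with algebraic multiplicity, has real part at least $\min(\nu_{n_0+1},w/2)$, which exceeds $\epsilon_0h^2$ for small $h$. This proves the theorem up to \eqref{eq:main}. Since $\alpha(\m_j)>0$, formulas \eqref{eq:EK} and \eqref{eq:zeta} follow by expanding \eqref{eq:kappa} in powers of $h^{1/2}$. \qed

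\subsection{Proof of Theorem~\ref{th:alpha}}
Without \eqref{H1}, $W$ is still positive outside a finite set, so Proposition~\ref{prop:nu} and the first claim of Lemma~\ref{lem:real} remain valid. We only need a substitute for $W\ge w$ in Section~\ref{sec:red}.

Let $\chi=V'V''$. Since $hb'=\dd b-V'b$ and $|\chi|\le CW$, an integration by parts gives
$$h\int_\T\chi'|b|^2=-2\Re\int_\T\chi\,(\dd b-V'b)\,\bar b\le\|\dd b\|^2+C\<Wb,b\>.$$
At the critical points $\chi'=V''^2>0$, so $\min_\T(\chi'+CW)>0$ for large $C$. Hence there is $c_0>0$ such that, for small $h$,
\begin{equation}\label{eq:subst}
\dd^*\dd+W\ge w_h:=c_0h.
\end{equation}
We take $h$ so small that $w_h\le1$, and use \eqref{eq:subst} three times.

\smallskip\noindent
$\star$ An eigenvector with $\|a\|\le\|b\|$ and $|\lambda|<w_h/3$ would satisfy, by \eqref{eq:energy} and $\dd b=-\lambda a$, the impossible inequality $w_h\|b\|^2\le3|\lambda|\,\|b\|^2$ with $b\ne0$. So the rest of Lemma~\ref{lem:real} holds in the disc $\{|z|<w_h/3\}$.

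\smallskip\noindent
$\star$ For $0<t<w_h/3$, in the sense of forms,
$$\partial_t\big(t^{-\frac12}\mathsf T(t)\big)=-\tfrac12t^{-\frac32}\big(\dd^*\dd+tW-3t^2\big)\le-\tfrac12t^{-\frac12}(w_h-3t)<0.$$
So $t^{-1/2}\theta_j(t)$ decreases strictly on $(0,w_h/3]$. As $t\to0$, it tends to $0$ if $j=1$, because $\theta_1(t)=O(t)$, and to $+\infty$ if $j\ge2$, because $\theta_j(0)>0$. As before, $\theta_j$ has exactly one zero in $[0,w_h/3)$ if $\theta_j(w_h/3)<0$, and none otherwise.

\smallskip\noindent
$\star$ For $0\le t\le w_h/3$, we have $\mathsf T(t)\le(1+t^2/w_h)\,\dd^*\dd-t(1-t/w_h)W$. So $\theta_j(t)\ge0$ implies $\nu_j\ge t(1-2t/w_h)$.

\smallskip\noindent
Proposition~\ref{prop:comp} therefore holds in the disc $\{|z|<w_h/3\}$, with the bounds
$$\lambda_j(1-2\lambda_j/w_h)\le\nu_j\le\lambda_j,\qquad\nu_{\ell+1}\ge w_h/9.$$
Since $w_h=c_0h$, the argument of Section~\ref{sec:end} again gives the count of eigenvalues and \eqref{eq:main}. The expansions follow from \eqref{eq:kappa}, in which $q_{j,h}=O(h)$ when $\alpha(\m_j)=0$. \qed

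\end{document}
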